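\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\setlist[enumerate]{label=\textup{(\thetheo.\arabic*)},itemsep=1ex}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ddc}{\mathrm i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cc}[2]{\mathrm c_{#1}(#2)}
\newcommand{\ccorb}[1]{\tilde{\mathrm c}_2(#1)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof of the characterization of torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

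\begin{abstract}
Graf and Kirschner showed that a compact K\"ahler threefold with canonical singularities is a quotient of a torus, by a finite group acting freely in codimension one, exactly when its first and second orbifold Chern classes vanish. We give a direct proof, valid in every dimension. A Monge--Amp\`ere equation and one unit of time of the heat flow produce a flat metric on the smooth locus. The Cauchy estimates then extend a flat chart to a uniformization by affine space.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ with $\cc1X=0$. By Yau's theorem~\cite{Yau78}, each K\"ahler class $\alpha$ contains a Ricci-flat metric, and $\cc2X\cdot\alpha^{n-2}$ measures the $L^2$ norm of its curvature. If this number is zero, the metric is flat. Bieberbach's theorem then shows that $X$ is a free quotient of a complex torus.

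Since minimal models tend to be singular, one wants such a criterion for singular spaces too, where the group may have fixed points. For projective varieties this goes back to Shepherd-Barron and Wilson~\cite{SBW94} in dimension three, and to \cite{GKP16,LT18} in general. K\"ahler threefolds were treated by Graf and Kirschner, whose main result \cite[Theorem~1.1]{GK20} is the case $n=3$ of the theorem below. Our purpose is to prove it by carrying out the two steps of the classical argument directly on the singular space.

\begin{theo}[Characterization of torus quotients]\label{main}
For a compact complex space $X$ of dimension $n\ge2$ with canonical singularities, the two conditions below are equivalent.
\begin{enumerate}
\item\label{main.1} The class $\cc1X\in\mathrm H^2(X,\R)$ is zero, and $\ccorb X\cdot\alpha^{n-2}=0$ for some K\"ahler class $\alpha$ on $X$.
\item\label{main.2} $X$ is isomorphic to $T/G$, where $T$ is an $n$-dimensional complex torus and $G$ is a finite group acting holomorphically and freely in codimension one.
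\end{enumerate}
\end{theo}

\noindent The orbifold Chern class $\ccorb X$ is recalled in Definition~\ref{c2}.

\begin{rema*}
The statement is known, even for klt singularities, and only the proof is at issue here. The argument of \cite{GK20} starts from abundance and splits into two cases. The projective case is reduced to \cite{SBW94}, and the other one is reduced to surfaces through the Albanese map. The proofs of Claudon, Graf and Guenancia \cite{CGG22,CGG24} rest on the projective case and the singular Beauville--Bogomolov decomposition.

Closest to ours is the analytic proof of Guenancia and P\u aun \cite[Theorem~7.1]{GP26}. It combines the polystability of the tangent sheaf \cite{Gue16} with the equality case of the orbifold Bogomolov--Gieseker inequality \cite{GP24,FO25,GP26}, which requires singular Hermite--Einstein metrics and uniform Green function estimates. It then passes to a quasi-\'etale cover and applies the klt case of the Lipman--Zariski conjecture.
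\end{rema*}

\begin{rema*}
We use none of the results just listed. Apart from standard material, we quote the classical theorems of Yau, Donaldson and Bieberbach, and one recent result: the orbifold modifications of Koll\'ar and Ou. The latter is a general partial resolution theorem, which involves neither metrics nor Chern classes. All four are stated in Section~\ref{sec.conv}.
\end{rema*}

\subsection*{Outline of proof of Theorem~\ref{main}}

Assume \ref{main.1}. We first replace $X$ by a K\"ahler orbifold $Y$, changing it only in codimension three. This destroys the condition $\mathrm c_1=0$. Yau's theorem still gives metrics on $Y$ whose Ricci curvature is small in $L^1$, as in the work of Enoki~\cite{Eno88} and Guenancia~\cite{Gue16}. The Chern--Weil formula, however, needs smallness in $L^2$.

To close this gap, we let each metric evolve for time one under Donaldson's heat flow on the tangent bundle. Smoothing an $L^1$ bound in this way is an idea of Bando and Siu~\cite{BS94}. Our main observation is that a single function $v$ controls both the new mean curvature and the distance travelled by the metric, and that $v$ can be estimated by the maximum principle (Lemma~\ref{key}). In the limit we obtain a flat K\"ahler metric outside a set of codimension two.

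Next, the sizes of the Taylor coefficients of a flat chart are plurisubharmonic functions of its center. Hence the radius of convergence does not shrink near the singularities. This is an adaptation of the Cartan--Thullen argument~\cite{CT32}. A flat chart therefore extends to a map $\C^n\to X$, and Bieberbach's theorem applies to its symmetry group.

\section{Conventions and quoted results}\label{sec.conv}

Complex spaces are Hausdorff, reduced and connected. A space with quotient singularities is regarded as an orbifold, with charts given by finite subgroups of $\mathrm U(n)$ acting freely in codimension one. Unless we say otherwise, functions, forms and bundles on it are understood in these charts. Elliptic theory, Hodge theory and Chern--Weil theory then work as on manifolds \cite{Sat56,Bai56}.

\begin{defi}[Second orbifold Chern class]\label{c2}
Let $X$ be compact of dimension $n$, with canonical singularities. The definition presupposes the standard fact that, outside an analytic set $\Sigma$ of codimension at least three, $X$ is smooth or locally the product of a manifold and a Du Val singularity (cf.~\cite{Rei80}, \cite[Proposition~9.3]{GKKP11}). As $\dim_\R\Sigma\le 2n-6$, each $a\in\mathrm H^{2n-4}(X,\R)$ comes from a unique compactly supported class $a_{\mathrm c}$ on the orbifold $X\setminus\Sigma$. One sets
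\[ \ccorb X\cdot a=\int_{X\setminus\Sigma}\cc2{X\setminus\Sigma}\cup a_{\mathrm c}. \]
Enlarging $\Sigma$ does not change this number, so this agrees with \cite[Definition~5.2]{GK20}.
\end{defi}

\begin{theo}[Orbifold modification, {\cite[Theorem~1 and Complement~2]{KO25}}]\label{KO}
For $X$ and $\Sigma$ as above, there is a projective bimeromorphic morphism $f\colon Y\to X$ which is an isomorphism over $X\setminus\Sigma$, such that $Y$ has quotient singularities and carries an effective exceptional Cartier divisor $D$ with $-D$ relatively ample.
\end{theo}

Earlier versions are due to Xu in the projective case (see \cite{LiT19}) and to Ou~\cite{Ou24}.

\begin{theo}[Yau \cite{Yau78}; for orbifolds, \cite{Fau19}]\label{yau}
Let $(Y,\omega_0)$ be a compact K\"ahler orbifold and $\mu$ a smooth volume form with $\int\mu=\int\omega_0^n$. Then there is a K\"ahler form $\omega=\omega_0+\ddc\phi$ with $\omega^n=\mu$.
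\end{theo}

Given a K\"ahler form $\omega$, we put $\Delta=\tr_\omega\ddc$ and write $\|\cdot\|$ for the norm in $L^2(\omega^n)$. A Hermitian metric $h$ on the tangent bundle $T_Y$ has curvature $\Theta(h)=\bar\partial(h^{-1}\partial h)$ and mean curvature $K(h)=\tr_\omega\mathrm i\Theta(h)$. Their norms are taken with respect to $h$ and $\omega$. We identify Hermitian metrics with their $(1,1)$-forms, so that $K(\omega)$ is the Ricci endomorphism. For $Y$ compact, the Chern--Weil formula \cite[\S IV.4]{Kob87} reads
\begin{equation}\label{CW}
\|\Theta(h)\|^2=\|K(h)\|^2+4\pi^2n(n-1)\,\big(2\cc2Y-\cc1Y^2\big)\cdot[\omega]^{n-2}.
\end{equation}

\begin{theo}[Donaldson {\cite{Don85}, \cite[Ch.~VI]{Kob87}}; for orbifolds, {\cite[\S2.2]{Fau22}}]\label{flow}
On a compact K\"ahler orbifold $(Y,\omega)$, the equation $h_t^{-1}\partial_th_t=-K(h_t)$ has a smooth solution for all $t\ge0$, for any initial metric $h_0$ on $T_Y$.
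\end{theo}

No stability is assumed here. The references subtract a constant from $K$, which merely rescales $h_t$.

\begin{theo}[Bieberbach, {\cite[Theorem~5.4.6]{Rat06}}]\label{bieb}
A discrete group of isometries of Euclidean space has a subgroup of finite index which preserves an affine subspace and acts on it faithfully as a lattice of translations.
\end{theo}

\section{An orbifold model}

In this section we transfer the hypotheses to a compact orbifold. Assume \ref{main.1}, take $f\colon Y\to X$ and $D$ from Theorem~\ref{KO}, and put $E=f^{-1}(\Sigma)$, so that $D$ is supported in $E$. Let $\beta\ge0$ be the pullback of a K\"ahler form in the class $\alpha$. Note that $\int_Y\beta^n>0$.

\begin{prop}[Properties of the model]\label{model}
The following hold.
\begin{enumerate}
\item\label{model.1} There are an orbifold K\"ahler form $\gamma$ on $Y$ and a function $\tau\le0$ in $L^3(\gamma^n)$, smooth off $D$ and tending to $-\infty$ along $D$, with $\gamma=\beta+\ddc\tau$ off $D$.
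\item\label{model.2} There are an integer $m>0$ and a smooth function $s\ge0$ on $Y$ such that $s>0$ and $\ddc\log s=m\Ric\gamma$ on $Y\setminus E$.
\item\label{model.3} We have $\cc1Y\cup[\beta]^{n-2}=0$ and $\cc2Y\cdot[\beta]^{n-2}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma_D$ be the canonical section of $\mathcal O_Y(D)$. Since $-D$ is relatively ample, for a suitable metric on $\mathcal O_Y(D)$ and small $c>0$ the form $\beta+c\,\ddc\log|\sigma_D|^2$ extends to a K\"ahler form $\gamma_0$ on the complex space $Y$. It may degenerate in orbifold charts, and we correct this in the usual way. Take finitely many charts with coordinates $z_j\in\C^n$. Take cutoff functions $\lambda_j$ supported in their images, smooth on the complex space $Y$ and without common zero. The forms $\mathrm i\partial\lambda_j\wedge\bar\partial\lambda_j$ and $\pm\ddc\lambda_j^2$ are bounded by multiples of $\gamma_0$. So by Cauchy--Schwarz, $u=\sum\lambda_j^2|z_j|^2$ satisfies
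\[ \ddc u\ge\tfrac12\textstyle\sum\lambda_j^2\,\ddc|z_j|^2-C\gamma_0 . \]
For small $c'>0$, the form $\gamma=\gamma_0+c'\ddc u$ and the function $\tau=c\log|\sigma_D|^2+c'u-\text{const}$ satisfy \ref{model.1}.

Choose $m$ with $mK_X$ Cartier and put $L=f^*\mathcal O_X(mK_X)$. Since $\cc1L=0$, the $\partial\bar\partial$-lemma gives a flat metric on $L$. Since $X$ is canonical, pullback of pluricanonical forms defines a holomorphic section $\sigma$ of $K_Y^{\otimes m}\otimes L^{-1}$ with no zeros outside $E$. Give $K_Y$ the metric induced by $\gamma$. Then $s=|\sigma|^2$ satisfies \ref{model.2}.

Finally, $[\beta]^{n-2}$ is the extension by zero of the class $(\alpha^{n-2})_{\mathrm c}$ on $Y\setminus E\cong X\setminus\Sigma$. Hence $\cc2Y\cdot[\beta]^{n-2}=\ccorb X\cdot\alpha^{n-2}=0$. By \ref{model.2}, $\cc1Y$ restricts to zero on $Y\setminus E$, which gives the other half of \ref{model.3}.
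\end{proof}

\section{Construction of a flat metric}

We keep the notation of the previous section. Our goal is the following.

\begin{theo}[Existence of a flat metric]\label{exists}
If $X$ satisfies \ref{main.1}, then $U=X_{\mathrm{sm}}\setminus\Sigma$ carries a flat K\"ahler metric of finite volume.
\end{theo}

\subsection{Almost Ricci-flat metrics}

For $\eps,\delta\in(0,1]$, Theorem~\ref{yau} gives a K\"ahler form $\omega=\beta+\eps\gamma+\ddc\phi$ on $Y$ with $\sup\phi=0$ and
\[ \omega^n=e^F\gamma^n,\qquad F=\tfrac1m\log(s+\delta)+c_{\eps,\delta}. \]
The normalizing constants $c_{\eps,\delta}$ are bounded, because $\int\beta^n>0$ and $s\not\equiv0$. From now on, $C$ denotes varying positive constants independent of $\eps$ and $\delta$. Thus $F\le C$.

Fix $A>0$ with $-A\gamma\le\Ric\gamma\le A\gamma$, and put $\chi=\delta/(s+\delta)\in(0,1]$. The function $t\mapsto\log(e^t+\delta)$ is convex, so \ref{model.2} gives $\ddc F\ge(1-\chi)\Ric\gamma$, first off $E$ and then everywhere by continuity. Therefore
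\begin{equation}\label{ric}
\Ric\omega=\Ric\gamma-\ddc F\le A\chi\gamma .
\end{equation}

The next estimates are of a well-known type. We derive them using B\l ocki's argument~\cite{Blo11} and Tsuji's trick~\cite{Tsu88}.

\begin{lemm}[A priori estimates]\label{apriori}
We have $\phi-\tau\ge-C$ and $\omega\le Ce^{-C\tau}\gamma$. Moreover, $\omega\le C_\eps\gamma$ with $C_\eps$ independent of $\delta$.
\end{lemm}

\begin{proof}
Let $(\psi,a)$ be either $(\tau,1)$ or $(0,\eps)$, and allow the constants in this proof to depend on $a$. The function $w=\phi-\psi$ satisfies $\ddc w\le\omega-a\gamma$ where it is finite. It suffices to show that $w\ge-C$ and $\tr_\gamma\omega\le Ce^{-C\psi}$.

Using a fixed finite atlas, take a coordinate ball $B=\{|z|\le1\}$ centered at a minimum point of $w$. Choose $\kappa>0$, depending only on $a$ and the atlas, with $\kappa\,\ddc|z|^2\le a\gamma$. Put $u=w+\kappa|z|^2$, and let $P\subset B$ be the set where $w\le\min w+\kappa$ and the real Hessian $\nabla^2u$ is semipositive. For each real linear form $\ell$ of norm less than $\kappa$, the function $u-\ell$ is larger on $\partial B$ than at $0$. So it attains its minimum at an interior point, and this point lies in $P$. Thus $\nabla u(P)$ contains a ball of radius $\kappa$. On $P$ we have $0\le\ddc u\le\omega$, whence $\det\nabla^2u\le C(\det u_{j\bar k})^2\le C$. The area formula now gives $\vol P\ge1/C$. On the other hand $\int|\phi|\gamma^n\le C$ by the sub-mean value inequality, since $\ddc\phi\ge-C\gamma$ and $\sup\phi=0$. As $\phi\le w\le\min w+\kappa$ on $P$, we get $\min w\ge-C$.

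The Aubin--Yau inequality \cite[Lemma~3.7]{Sze14}, together with \eqref{ric} and $\tr_\gamma\omega\cdot\tr_\omega\gamma\ge1$, gives
\[ \Delta\log\tr_\gamma\omega\ \ge\ -\frac{\tr_\gamma\Ric\omega}{\tr_\gamma\omega}-C\tr_\omega\gamma\ \ge\ -C_1\tr_\omega\gamma . \]
Put $b=(C_1+1)/a$ and $H=\log\tr_\gamma\omega-bw$. Then $\Delta H\ge\tr_\omega\gamma-bn$. The maximum of $H$ is attained where $w$ is finite. There $\tr_\omega\gamma\le bn$, and so $\tr_\gamma\omega\le ne^F(\tr_\omega\gamma)^{n-1}\le C$. Since $w\ge-C$, it follows that $H\le C$ everywhere. We conclude using $w\le-\psi$.
\end{proof}

As $\delta\to0$, the function $\chi$ tends to zero almost everywhere. Since $\omega\le C_\eps\gamma$, we may fix $\delta=\delta(\eps)$ such that $\int\chi\,\gamma\wedge\omega^{n-1}\le\eps$. Everything now depends on $\eps$ alone.

By \eqref{ric}, $\Ric\omega$ is the difference of the semipositive forms $A\chi\gamma$ and $A\chi\gamma-\Ric\omega$. The sum of their traces is the smooth function $g=\tr_\omega(2A\chi\gamma-\Ric\omega)$, and
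\begin{equation}\label{g}
|\Ric\omega|\le g\le\Delta F+3A\tr_\omega\gamma .
\end{equation}
Since $\cc1Y\cdot[\beta]^{n-1}=0$ by \ref{model.3}, we also have
\begin{equation}\label{L1}
\int g\,\omega^n=2An\int\chi\,\gamma\wedge\omega^{n-1}-2\pi n\,\cc1Y\cdot[\beta+\eps\gamma]^{n-1}\le C\eps .
\end{equation}

\subsection{From \texorpdfstring{$L^1$ to $L^2$}{L1 to L2}}

Consider the smooth function
\[ v=(1-\Delta)^{-1}g=\int_0^\infty e^{-t}e^{t\Delta}g\,dt\ \ge\ 0 . \]

\begin{lemm}[Key estimate]\label{key}
We have $v\le C-F-3A\tau$, and $\|v\|\to0$ as $\eps\to0$.
\end{lemm}

\begin{proof}
Put $Q=v+F-3A(\phi-\tau)$. Off $D$ we have $\Delta(\phi-\tau)\le n-\tr_\omega\gamma$. Together with $\Delta v=v-g$ and \eqref{g}, this gives
\[ \Delta Q\ge v-3An . \]
The function $Q$ tends to $-\infty$ along $D$, so it has a maximum off $D$. There $v\le3An$, and hence $Q\le C$ by Lemma~\ref{apriori}. Since $\phi\le0$, the first claim follows. It implies
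\[ \int v^3\omega^n\le C\int\big(1+|F|^3+|\tau|^3\big)e^F\gamma^n\le C, \]
because $F\le C$ bounds both $e^F$ and $|F|^3e^F$. By \eqref{L1}, $\int v\,\omega^n=\int g\,\omega^n\le C\eps$. The Cauchy--Schwarz inequality now yields $\|v\|^2\le C\sqrt\eps$.
\end{proof}

\begin{lemm}[Almost flat Hermitian metrics]\label{almost}
There is a Hermitian metric $h$ on $T_Y$, depending on $\eps$, such that $e^{-3v}\omega\le h\le e^{3v}\omega$ and $\|\Theta(h)\|\to0$ as $\eps\to0$.
\end{lemm}

\begin{proof}
Run the flow of Theorem~\ref{flow} on $(Y,\omega)$ from $h_0=\omega$, and put $h=h_1$. Write $K_t=K(h_t)$, and let $\partial$ be the $(1,0)$-part of the Chern connection of $h_t$. Then $\partial_tK_t=-\tr_\omega\mathrm i\bar\partial\partial K_t$, so $(\partial_t-\Delta)|K_t|^2=-2|\partial K_t|^2$. It follows that $(|K_t|^2+\eta)^{1/2}$ is a subsolution of the heat equation for each $\eta>0$. Since $|K_0|\le g$ by \eqref{g}, the maximum principle gives
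\[ |K_t|\le e^{t\Delta}g . \]
For a tangent vector $\xi\ne0$ we have $|\partial_t\log h_t(\xi,\xi)|\le|K_t|$. As $\int_0^1e^{t\Delta}g\,dt\le3v$, this proves the first claim.

Since $e^{-\lambda}\le(1+\lambda)^{-1}$ for $\lambda\ge0$, expansion in eigenfunctions of $\Delta$ shows that
\[ \|K_1\|\le\|e^\Delta g\|\le\|v\|\longrightarrow0 . \]
The last term of \eqref{CW} also tends to zero, by \ref{model.3} and because $[\omega]\to[\beta]$. This proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{exists}}

View $U$ as an open subset of $Y\setminus E$. On a compact subset of $U$, the functions $F$ and $\tau$ are bounded independently of $\eps$, and so is $v$ by Lemma~\ref{key}. On such a set $\omega$ is uniformly equivalent to $\gamma$, by Lemma~\ref{apriori} and $\omega^n=e^F\gamma^n$. By Lemmas~\ref{key} and~\ref{almost}, the same holds for $h$, and
\[ h-\omega\to0\quad\text{and}\quad\Theta(h)\to0\qquad\text{in }L^2_{\mathrm{loc}}(U). \]
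In local coordinates, the matrix of $h$ satisfies
\[ \partial_{\bar k}\partial_kh=(\partial_kh)^*h^{-1}\partial_kh+h\,\partial_{\bar k}(h^{-1}\partial_kh). \]
Take the trace and integrate against a cutoff function. The left side stays bounded, as we see by integrating by parts twice. So does the last term, which is a curvature term. Hence $h$ is bounded in $W^{1,2}_{\mathrm{loc}}(U)$.

Along a sequence $\eps\to0$, the metrics $h$ therefore converge weakly in $W^{1,2}_{\mathrm{loc}}$ to some $h_\infty$ that is locally equivalent to $\gamma$, and both $h$ and $\omega$ converge to $h_\infty$ almost everywhere. Then $h^{-1}\partial h$ converges weakly in $L^2_{\mathrm{loc}}$ to $M=h_\infty^{-1}\partial h_\infty$. Thus $\bar\partial M=0$, that is, $M$ is holomorphic. The equation $dh_\infty=h_\infty M+M^*h_\infty$ shows by induction that $h_\infty$ is smooth, and its curvature $\bar\partial M$ vanishes. As a locally bounded limit of the closed forms $\omega$, it is K\"ahler. Its volume is finite by Fatou's lemma. \qed

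\section{Flat metrics on normal spaces}

This section is independent of the two preceding ones. For klt spaces, the theorem below follows from \cite[Theorem~D]{CGGN22}, which extends \cite[Corollary~1.16]{GKP16}. Having a flat K\"ahler metric allows an elementary proof that needs only normality.

\begin{theo}[Uniformization]\label{unif}
Let $X$ be a normal compact complex space of dimension $n$, and let $Z\subset X$ be an analytic set of codimension at least two containing the singular locus. If $U=X\setminus Z$ carries a flat K\"ahler metric of finite volume, then $X$ satisfies \ref{main.2}.
\end{theo}

A \emph{flat chart} at $x\in U$ is a germ of a holomorphic isometry $\Phi\colon(\C^n,0)\to(U,x)$. It exists and is unique up to $\mathrm U(n)$.

\begin{lemm}[Uniform extension of flat charts]\label{radius}
There is $r>0$ such that every flat chart extends to a holomorphic map $B(0,r)\to X$.
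\end{lemm}

\begin{proof}
By compactness, we need only treat charts centered near a given point $p\in X$. Embed a neighborhood $V$ of $p$ as a closed analytic subset of the unit ball $\Omega\subset\C^N$. We first find a neighborhood $W\Subset V$ of $p$ and a compact set $S\subset V\cap U$ such that
\begin{equation}\label{max}
\sup_{W\cap U}u\le\sup_Su\quad\text{for all continuous plurisubharmonic $u$ on $V\cap U$.}
\end{equation}
Choose a finite map $\pi$ from a smaller neighborhood of $p$ onto a neighborhood of $0=\pi(p)$ in $\C^n$. The image $Z'$ of $Z$ is analytic of dimension at most $n-2$. We may assume that the last coordinate axis meets $Z'$ in a discrete set. Then there is a small polydisc $P\times\DD\subset\C^{n-1}\times\C$ around $0$ such that $\overline P\times\partial\DD$ misses $Z'$. Put
\[ W=\pi^{-1}(P\times\DD),\qquad S=\pi^{-1}(\overline P\times\partial\DD). \]
The set $Z'\cap(P\times\DD)$ is proper over $P$, so its image in $P$ is analytic and nowhere dense. For $y$ outside this image, the curve $\pi^{-1}(\{y\}\times\DD)$ lies in $U$ and has its boundary in $S$. The maximum principle gives $u\le\sup_Su$ on it. These curves fill a dense subset of $W$, and \eqref{max} follows by continuity.

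For $x\in V\cap U$, view a flat chart $\Phi$ at $x$ as a map to $\C^N$, and put
\[ u_k(x)=\sup_{|\xi|=1}\frac1{k!}\big|\partial_\xi^k\Phi(0)\big| . \]
This does not depend on the choice of $\Phi$. For small $a$, the germ $\Phi(a+\cdot)$ is a flat chart at $\Phi(a)$, so $u_k(\Phi(a))=\sup_{|\xi|=1}|\partial^k_\xi\Phi(a)|/k!$. Hence $u_k$ is continuous and plurisubharmonic.

As $S$ is compact, there is $\rho>0$ such that all flat charts centered on $S$ are defined on $B(0,\rho)$, with values in $V$. The Cauchy estimates give $u_k\le\rho^{-k}$ on $S$, and by \eqref{max} the same bound holds on $W\cap U$. So the Taylor series of a flat chart $\Phi$ at $x\in W\cap U$ converges on $B(0,\rho)$, and $|\Phi(\xi)-x|\le|\xi|/(\rho-|\xi|)$. Since $W\Subset\Omega$, there is $r>0$ independent of $x$ with $\Phi(B(0,r))\subset\Omega$. By the identity theorem, this image lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unif}]
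Suppose that a flat chart has been extended to a holomorphic map $\Phi\colon B(0,R)\to X$. The set $\Phi^{-1}(U)$ is the complement of a proper analytic subset, so it is connected and dense. A flat K\"ahler metric is real analytic, hence $\Phi$ is a local isometry on all of $\Phi^{-1}(U)$. By Lemma~\ref{radius}, the germ of $\Phi$ at any $a\in\Phi^{-1}(U)$ extends to $B(a,r)$. These extensions agree with $\Phi$ and with each other, because any nonempty intersection of two such balls is convex and meets $B(0,R)$. So $\Phi$ extends to $B(0,R+r)$. By induction we obtain a holomorphic map
\[ \Phi\colon\C^n\to X \]
which is a local isometry over $U$.

Let $\Gamma$ be the group of holomorphic isometries of $\C^n$ that leave $\Phi$ invariant. Since $\Phi$ is locally injective on $\Phi^{-1}(U)$, the group $\Gamma$ is discrete and acts freely on this set. If $\Phi(a)=\Phi(b)\in U$, then the flat charts $\Phi(a+\cdot)$ and $\Phi(b+\cdot)$ differ by a unitary map, so $b\in\Gamma a$ by the identity theorem. Thus $\Phi^{-1}(U)/\Gamma$ is isometric to an open subset of $U$, and $\Gamma$ has finite covolume. The affine subspace in Theorem~\ref{bieb} must then be all of $\C^n$. Hence the translations in $\Gamma$ form a full lattice $\Lambda$, normal and of finite index in $\Gamma$.

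Put $T=\C^n/\Lambda$ and $G=\Gamma/\Lambda$, and let $q\colon T\to X$ be the induced map. Its image is analytic and has interior points, so $q$ is surjective. Its fibers over $U$ are free $G$-orbits. Suppose that some other fiber contains a connected compact analytic set of positive dimension. All small translates of this set are mapped into a Stein open subset of $X$, hence to points. But some of them meet the dense set $q^{-1}(U)$, where the fibers are finite. This contradiction shows that $q$ is finite.

The map $T/G\to X$ is now finite and bimeromorphic, hence an isomorphism because $X$ is normal. The action of $G$ is free outside $q^{-1}(Z)$, which has codimension at least two.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \ref{main.1}, and let $Z$ be the union of $\Sigma$ and the singular locus of $X$. By Theorem~\ref{exists}, $X\setminus Z$ carries a flat K\"ahler metric of finite volume. Theorem~\ref{unif} gives \ref{main.2}.

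Conversely, let $X=T/G$ be as in \ref{main.2}. The group $G$ acts by affine maps, so averaging gives a $G$-invariant constant K\"ahler metric on $T$. As the action is free in codimension one, this is a flat orbifold metric on $X$. Hence $\cc1X=0$ and $\ccorb X=0$. Finally, $X$ has a K\"ahler class, because finite quotients of compact K\"ahler manifolds are K\"ahler spaces \cite[Ch.~IV, Corollary~1.2]{Var89}.
\end{proof}

\end{document}
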